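# Candidate Monotonicity and Proportionality for Rankings with Ties

Claude

*Autonomous unpublished manuscript*

## Abstract

Proportionality and monotonicity are two basic requirements for committee elections, but little is known about rules that satisfy both. For strict rankings, Peters (2024) showed that the non-resolute rule returning all committees that satisfy proportionality for solid coalitions (PSC) is candidate monotone. He asked whether this extends to rankings with ties and generalized PSC, or to stronger notions such as rank-PJR. Our answer has two parts. First, his theorem does not extend. For each of generalized PSC, inclusion PSC (IPSC), rank-PJR and rank-PJR+, the rule returning all proportional committees is candidate monotone exactly when there are at most two seats. Second, monotonicity and proportionality are nevertheless compatible in the presence of ties. We give an anonymous, neutral and candidate monotone non-resolute rule whose committees all satisfy IPSC, and hence generalized PSC, for the Hare quota. One of its committees can be found in polynomial time. The existence of a resolute monotone rule remains open, even for strict rankings.

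## 1 Introduction

In a committee election with ranked ballots, a fixed number of seats is filled from a set of candidates. The classical fairness requirement is *proportionality for solid coalitions* (PSC), due to Dummett (1984). It says that if enough voters to deserve ℓ seats rank the same set of candidates above all others, then ℓ members of that set are elected, or all of them if there are fewer. A second natural requirement is *candidate monotonicity*: a winner who moves up on a ballot should remain a winner.

The two are hard to combine. The single transferable vote satisfies PSC and fails monotonicity (Doron and Kronick, 1977). Whether any resolute rule satisfies both is a long-standing question, which goes back to Woodall (1994, 1997).

Peters (2024) obtained a positive result by allowing a rule to return several committees. With strict rankings, a candidate who belongs to some PSC committee still belongs to one after being raised. His proof relies on the characterization of PSC committees by Aziz and Lee (2022), which has no known analogue when ballots contain ties. Ties, however, are common: they appear in every truncated ballot and in every approval ballot. For such ballots, the standard notions are *generalized PSC* (Aziz and Lee, 2020) and its strengthening *IPSC* (Aziz and Lee, 2021). Peters left open whether his results carry over to generalized PSC, or to the notion of *rank-PJR* of Brill and Peters (2023). We study the non-resolute part of this question: does proportionality leave room for monotonicity once we go beyond PSC and strict rankings?

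### 1.1 Our Contribution

In Section 3 we show that it does for rankings with ties. We introduce the *flexible expanding approvals rule*. As in the expanding approvals rule of Aziz and Lee (2020), voters spend a budget on candidates while moving down their ballots. The difference is that a purchase is compulsory only when a solid coalition can afford it. The rule returns every committee that can be bought in this way. We prove that it satisfies IPSC and is candidate monotone (Theorem 5). To our knowledge, no rule was previously known to be monotone and to satisfy generalized PSC on all weak orders.

In Section 4 we show that the direct extension of Peters's theorem is false. For generalized PSC, IPSC, rank-PJR and rank-PJR+, the rule returning all proportional committees is monotone for at most two seats, and fails monotonicity for every larger number of seats (Theorem 8). For the two rank-based notions, it already fails on strict rankings. A monotone rule for weak orders must therefore discard some proportional committees, as ours does.

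### 1.2 Related Work

**Proportionality for ranked ballots.** Aziz and Lee (2020) defined generalized PSC and the expanding approvals rule. IPSC is due to Aziz and Lee (2021), and rank-PJR and rank-PJR+ are due to Brill and Peters (2023). The budget process in Section 3, and the charging argument that proves its proportionality, are adapted from these papers. What we add is the distinction between optional and compulsory purchases, and the monotonicity proof that it permits.

**Candidate monotonicity.** Elkind et al. (2017) study candidate monotonicity for non-resolute committee rules. Aziz and Lee (2020) prove weaker forms of monotonicity for the expanding approvals rule. The closest work is that of Peters (2024), who considers both non-resolute rules and lotteries for strict rankings.

**Committee monotonicity.** A different axiom requires that winners remain winners when a seat is added. Aziz et al. (2024) showed that it is compatible with PSC. We do not consider it here.

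## 2 Committee Elections with Ties

### 2.1 Notation and Definitions

An *instance* consists of voters $N=\{1,\dots,n\}$, a set $C$ of $m$ candidates, a committee size $1\le k\le m$, and a *profile* $P=(\succsim_i)_{i\in N}$ of weak orders on $C$. A *committee* is a $k$-element subset of $C$.

The *rank* of $c$ for voter $i$ is $1+|\{d: d\succ_i c\}|$. Let $A_i^r$ be the set of candidates to which $i$ gives rank at most $r$, and write $U^r(S)=\bigcup_{i\in S}A_i^r$ for $S\subseteq N$. A group $S$ is *ℓ-large* if $|S|\ge \ell n/k$, where ℓ is a positive integer.

Voter $i$ *backs* a nonempty set $T\subseteq C$ if $c\succsim_i d$ for all $c\in T$ and $d\notin T$. Let $N_T$ be the set of voters who back $T$.

**Observation 1.** *If $i$ backs $T$ and $|T|=r$, then $A_i^r=\{c : c\succsim_i t \text{ for some } t\in T\}$. In particular, $T\subseteq A_i^r$.*

*Proof.* Every candidate strictly above $t\in T$ lies in $T\setminus\{t\}$. So $t$, and every candidate weakly above $t$, has rank at most $r$. A candidate strictly below all of $T$ has rank greater than $r$. ∎

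A *rule* $f$ maps each instance to a nonempty set of committees. A candidate *wins* if it belongs to at least one of them. The rule is *resolute* if it always returns a single committee.

We say that $P'$ arises from $P$ by *raising* $w$ if the profiles differ only in the ballot of one voter $i$, her order on $C\setminus\{w\}$ is unchanged, and for every $c$,

$$w\succsim_i c\;\Rightarrow\; w\succsim'_i c,\qquad w\succ_i c\;\Rightarrow\; w\succ'_i c .$$

Primed symbols always refer to $P'$.

**Definition 1.** A rule is *candidate monotone* if, whenever $w$ wins in $P$ and $P'$ arises from $P$ by raising $w$, the candidate $w$ wins in $P'$.

By iteration, this also covers raising $w$ on several ballots.

### 2.2 Proportionality Notions

**Definition 2.** A committee $W$ satisfies

- *generalized PSC* if $|W\cap U^{|T|}(S)|\ge\min(\ell,|T|)$ for every nonempty $T\subseteq C$ and every ℓ-large $S\subseteq N_T$;
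- *IPSC* if $|W\cap U^{|T|}(S)|\ge\ell$ for every $T\not\subseteq W$ and every ℓ-large $S\subseteq N_T$;
- *rank-PJR* if $|W\cap U^r(S)|\ge\ell$ for every $r$ and every ℓ-large $S$ with $|\bigcap_{i\in S}A_i^r|\ge\ell$;
- *rank-PJR+* if $|W\cap U^r(S)|\ge\ell$ for every $r$ and every ℓ-large $S$ with $\bigcap_{i\in S}A_i^r\not\subseteq W$.

By Observation 1, the first two definitions agree with their usual formulations. IPSC implies generalized PSC, and on strict rankings both coincide with PSC. Rank-PJR+ implies the other three notions, and it can always be satisfied (Brill and Peters, 2023). The *rank of a violation* is the superscript of $U$ in the violated inequality.

The following lemma records what raising a candidate does to a ballot.

**Lemma 2.** *Let $P'$ arise from $P$ by raising $w$ on the ballot of voter $i$.*

1. *If $w\in A_i^r$, then $w\in A_i'^r$.*
2. *If $w\notin T$ and $i$ backs $T$ in $P'$, then she backs $T$ in $P$.*
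3. *If some candidate lies in $A_i^r\setminus A_i'^r$, then $w\in A_i'^r$, and every set of size at least $r$ that $i$ backs in $P'$ contains $w$.*

*Proof.* The first statement holds because every candidate strictly above $w$ in $P'$ is strictly above $w$ in $P$. The second holds because every candidate weakly above $w$ in $P'$ is weakly above $w$ in $P$, and all other comparisons are unchanged.

For the third, let $c\in A_i^r\setminus A_i'^r$. By the first statement, $c\ne w$. The rank of $c$ has increased, which is only possible if $w\succ'_i c$ holds and $w\succ_i c$ does not. The increase is then exactly one. Hence the set $D=\{d: d\succ_i c\}$ has exactly $r-1$ elements and does not contain $w$.

Every $d\ne w$ with $d\succsim'_i w$ satisfies $d\succ'_i c$, and so lies in $D$. Thus $w$ has rank at most $r$ in $P'$. Moreover, a set that $i$ backs in $P'$ and that omits $w$ is contained in $D$, so it has size at most $r-1$. ∎

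## 3 A Monotone Rule Satisfying IPSC

We first define the rule and show that it is proportional. We then prove monotonicity.

### 3.1 The Flexible Expanding Approvals Rule

A *run* starts with $W=\emptyset$ and a budget $b_i=k/n$ for every voter. It goes through rounds $r=1,\dots,m$. In round $r$, a set $T\subseteq C$ is *urgent* if

$$|T|=r,\qquad T\not\subseteq W,\qquad \sum_{i\in N_T}b_i\ge 1 .$$

Two kinds of step are available.

- **Purchase.** Choose $c\notin W$. Collect a total of 1 from the remaining budgets of voters $i$ with $c\in A_i^r$, split among them in any way. Add $c$ to $W$.
- **Closing the round.** This is allowed only if no set is urgent.

The *outcome* of the run is the set $W$ after round $m$ is closed.

**Definition 3.** The *flexible expanding approvals rule* (FEA) returns the outcomes of all runs.

The rule is anonymous and neutral, since the definition treats all voters alike and all candidates alike. We will repeatedly use the following consequence of Observation 1:

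$(\ast)$ If $T$ is urgent, then any member of $T\setminus W$ can be purchased using only the budgets of $N_T$.

**Proposition 3.** *Every partial run can be completed. Every outcome has size $k$ and satisfies IPSC.*

*Proof.* By $(\ast)$, some step is always available. The total remaining budget is $k-|W|$, so there are at most $k$ purchases, and every partial run can be completed. In round $m$, the set $C$ is backed by all voters and is urgent as long as $|W|<k$. Hence every outcome has size $k$.

Let $W$ be an outcome, let $T\not\subseteq W$ have size $r$, and let $S\subseteq N_T$ be ℓ-large. The voters in $S$ start with a total budget of at least ℓ. When round $r$ is closed, $T$ is not urgent, so they hold less than 1. They have therefore spent more than $\ell-1$. All of this was spent on members of $W\cap U^r(S)$, and each of these candidates cost 1. Thus $|W\cap U^r(S)|\ge\ell$. ∎

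One outcome can be computed without searching for urgent sets. In each round, make purchases until no candidate is affordable. By $(\ast)$, no set is then urgent, so the round can be closed. This takes polynomial time, and it is the expanding approvals rule with the Hare quota. FEA therefore contains all outcomes of that rule.

### 3.2 Monotonicity

Raising $w$ can push another candidate below the current rank and make its purchase illegal. The rest of the run may then change completely. However, the voter who raised $w$ keeps the money that she would have spent. The next lemma shows that this suffices to elect $w$.

**Lemma 4.** *Consider a partial run that is in round $r$ and has not purchased $w$. Suppose that some voter $i$ has a positive budget, and that every set of size at least $r$ that she backs contains $w$. Then the run can be continued so that $w$ is purchased.*

*Proof.* Continue the run by repeatedly applying the first of the following steps that is possible.

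1. Purchase $w$.
2. Choose an urgent set $T$, and purchase a member of $T\setminus W$ using only the budgets of $N_T$.
3. Close the round.

Suppose that the second step is applied. Since $w$ cannot be purchased, $(\ast)$ gives $w\notin T$. As $|T|\ge r$, voter $i$ does not back $T$, and she pays nothing. Her budget therefore stays positive until $w$ is purchased.

Suppose that we are in round $m$ and $w$ has not been purchased. The total budget $k-|W|$ is a positive integer, and hence at least 1. In this round every voter may pay for $w$. So the first step is possible. ∎

**Theorem 5.** *FEA satisfies IPSC and candidate monotonicity on all profiles of weak orders.*

*Proof.* IPSC was shown in Proposition 3. For monotonicity, fix a run in $P$ that purchases $w$, and let $P'$ arise by raising $w$ on the ballot of voter $i$. We copy the steps of this run in $P'$, with the same payments, for as long as they are legal there. While we do so, the two runs have the same round, budgets and elected candidates.

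If the copy reaches the purchase of $w$, then this purchase is legal in $P'$ by Lemma 2(1). Otherwise, consider the first step that is illegal in $P'$, and let $r$ be its round. At this point, $w$ has not been purchased. There are two cases.

**Case 1: the step closes the round.** Some set $T$ is urgent in $P'$ but not in $P$. Only the ballot of $i$ has changed, so she backs $T$ in $P'$ but not in $P$. By Lemma 2(2), we have $w\in T$. By $(\ast)$, we can purchase $w$.

**Case 2: the step purchases some $c\ne w$.** Again, only the ballot of $i$ has changed. So $i$ pays a positive amount in this step, and $c\in A_i^r\setminus A_i'^r$. In particular, her budget before the step is positive. By Lemma 2(3), every set of size at least $r$ that she backs in $P'$ contains $w$. We skip the step and apply Lemma 4 in $P'$, which continues the run to a purchase of $w$.

In every case we obtain a partial run in $P'$ that purchases $w$. By Proposition 3 it can be completed, so $w$ wins in $P'$. ∎

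Since FEA contains the outcomes of the expanding approvals rule, we also obtain a guarantee for the winners of that rule.

**Corollary 6.** *Suppose that the expanding approvals rule with the Hare quota elects $w$. After $w$ is raised on any number of ballots, some committee containing $w$ satisfies IPSC.*

## 4 The Rule Returning All Proportional Committees

For a notion $X$ from Definition 2, let $\mathrm{All}_X$ be the rule that returns all committees satisfying $X$. Peters (2024) proved that $\mathrm{All}_{\mathrm{PSC}}$ is candidate monotone on strict rankings. For very small committees, this holds for all four notions. The proof is in Appendix A.

**Proposition 7.** *For $k\le2$, the rule $\mathrm{All}_X$ is candidate monotone for each of the four notions.*

We now show that three seats already suffice for a failure.

**Theorem 8.** *Let $X$ be generalized PSC, IPSC, rank-PJR or rank-PJR+. Then $\mathrm{All}_X$ is candidate monotone for committee size $k$ if and only if $k\le2$. For rank-PJR and rank-PJR+, the failure for $k\ge3$ occurs on strict rankings.*

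We give two examples with $k=3$ and $n=12$. In both, a group is ℓ-large if it has at least $4\ell$ members, and the committee of interest is $W=\{w,y,z\}$.

### 4.1 Generalized PSC and IPSC

**Example 1.** Let $C=\{a,b,d,w,y,z\}$, and let $P$ be the following profile. Braces denote ties, and unlisted candidates are tied in last place.

| Voters | Ballot |
|---|---|
| 1, 2 | $a\succ b\succ\{d,w\}$ |
| 3 | $b\succ a\succ\{d,w\}$ |
| 4, 5 | $b\succ\{a,d,w\}$ |
| 6 | $d\succ w\succ\{a,b\}$ |
| 7 | $d\succ\{a,b,w\}$ |
| 8 | $d\succ\{a,b\}\succ y\succ w$ |
| 9 | $\{a,y\}$ |
| 10 | $\{b,y\}$ |
| 11 | $\{d,z\}$ |
| 12 | $a\succ\{b,z\}$ |

In $P'$, voter 8 raises $w$ and reports $d\succ\{a,b\}\succ w\succ y$.

**Lemma 9.** *In Example 1, the committee $W$ satisfies IPSC in $P$. No committee containing $w$ satisfies generalized PSC in $P'$.*

*Proof.* **Part 1: the profile $P$.** Suppose that $T\not\subseteq W$ and an ℓ-large group $S\subseteq N_T$ give a violation. Let $r=|T|$.

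If $r=1$, then $T$ is $\{a\}$, $\{b\}$ or $\{d\}$. The respective backers are

$$\{1,2,9,12\},\qquad\{3,4,5,10\},\qquad\{6,7,8,11\}.$$

So $\ell=1$, and $S$ contains one of the voters 9, 10 and 11. Each of them gives rank 1 to a member of $W$, a contradiction.

Now let $r\ge2$. Consider the three classes $\{4,5,6,7\}$, $\{9,10\}$ and $\{11,12\}$. Their members give rank at most 2 to $w$, $y$ and $z$, respectively. Hence $S$ meets at most $\ell-1$ of the classes. Since $|S|\ge4\ell$, there are only two possibilities:

- $\ell=1$ and $S=\{1,2,3,8\}$;
- $\ell=2$ and $S=\{1,\dots,8\}$.

In both, $T$ contains the unique top choices $a$, $b$ and $d$ of voters 1, 3 and 8. Thus $r\ge3$ and $w\in A_1^r$, which rules out the first possibility. In the second, voter 6 backs $T$, so $w\in T$. Voter 8 also backs $T$, so $y\in T$. Then $U^r(S)$ contains two members of $W$, a contradiction.

**Part 2: the profile $P'$.** Generalized PSC imposes the following requirements.

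| Group $S$ | Set $T$ | Required |
|---|---|---|
| $\{1,2,9,12\}$ | $\{a\}$ | one of $a,y$ |
| $\{3,4,5,10\}$ | $\{b\}$ | one of $b,y$ |
| $\{6,7,8,11\}$ | $\{d\}$ | one of $d,z$ |
| $\{1,2,3,12\}$ | $\{a,b\}$ | one of $a,b,z$ |
| $\{1,\dots,8\}$ | $\{a,b,d,w\}$ | two of $a,b,d,w$ |

A committee containing $w$ has two further seats. By the first three rows, these go to $y$ and to one of $d$ and $z$. The fourth row forces $z$. But $\{w,y,z\}$ violates the fifth row. ∎

### 4.2 Rank-PJR and Rank-PJR+

**Example 2.** The table shows the beginnings of twelve strict rankings, each of which continues arbitrarily. Every dot stands for a separate filler candidate, which appears nowhere else in the table.

| Voters | 1st | 2nd | 3rd | 4th | 5th | 6th |
|---|---|---|---|---|---|---|
| 1, 2 | $a$ | · | $e$ | $w$ | $g$ | |
| 3 | $b$ | · | $e$ | $w$ | $g$ | |
| 4, 5 | $b$ | · | · | $w$ | $g$ | |
| 6, 7 | $d$ | · | · | $w$ | $g$ | |
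| 8 | $d$ | · | $g$ | · | $y$ | $w$ |
| 9 | $y$ | $a$ | $w$ | $z$ | · | |
| 10 | $y$ | $b$ | $w$ | $z$ | · | |
| 11 | $z$ | $d$ | $w$ | $y$ | · | |
| 12 | $a$ | $e$ | $z$ | $w$ | $y$ | |

Voters who share a row also have separate fillers. This is the profile $P$. In $P'$, voter 8 swaps $y$ and $w$.

**Lemma 10.** *In Example 2, the committee $W$ satisfies rank-PJR+ in $P$. No committee containing $w$ satisfies rank-PJR in $P'$.*

*Proof.* **Part 1: the profile $P$.** For $r\le4$, the only candidates outside $W$ that at least four voters rank among their first $r$ are the following:

- $a$, for $r\ge2$, by the group $S_a=\{1,2,9,12\}$;
- $b$, for $r\ge2$, by the group $S_b=\{3,4,5,10\}$;
- $d$, for $r\ge2$, by the group $S_d=\{6,7,8,11\}$;
- $e$, for $r\ge3$, by the group $S_e=\{1,2,3,12\}$.

Each of these groups has exactly four members. Each contains a voter who ranks $y$ or $z$ among her first $r$, namely voter 9, 10, 11 or 12, respectively. So there is no violation.

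For $r\ge5$, each of the voters 9 to 12 ranks all of $W$ among her first $r$. A violating group $S$ would therefore lie in $\{1,\dots,8\}$, and so $\ell\le2$. It contains one of the voters 1 to 7, so $w\in U^r(S)$. If $\ell=2$, it also contains voter 8, so $y\in U^r(S)$. Again there is no violation.

**Part 2: the profile $P'$.** A committee satisfying rank-PJR must meet each of $U^2(S_a)$, $U^2(S_b)$ and $U^2(S_d)$. None of these sets contains $w$. The only candidate that lies in two of them is $y$, and $y\notin U^2(S_d)$. So if the committee contains $w$, it equals $\{w,y,x\}$ for some $x\in U^2(S_d)$.

The committee must also meet $U^3(S_e)$, which contains neither $w$ nor $y$. Since $U^2(S_d)\cap U^3(S_e)=\{z\}$, we get $x=z$.

Finally, the voters 1 to 8 form a 2-large group. In $P'$, all of them rank $w$ and $g$ among their first five, and none of them ranks $y$ or $z$ there. Hence $\{w,y,z\}$ violates rank-PJR. ∎

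*Proof of Theorem 8.* Proposition 7 covers $k\le2$. For $k=3$, the claim follows from Lemmas 9 and 10, because IPSC implies generalized PSC and rank-PJR+ implies rank-PJR.

For $k>3$, add candidates $x_1,\dots,x_{k-3}$. In Example 1 they join the last tier of each original ballot, and in Example 2 they are appended to each original ballot. For each $j$, add a block of four voters who rank $x_j$ first, then $w$, $y$ and $z$, and then the other candidates in any strict order. We still have $n/k=4$. Let $W^+=W\cup\{x_1,\dots,x_{k-3}\}$.

We claim that $W^+$ satisfies IPSC in the enlarged profile $P$ of Example 1, and rank-PJR+ in that of Example 2. For groups of original voters, the arguments in Part 1 of Lemmas 9 and 10 apply unchanged. Now suppose that an ℓ-large group $S$ meets $t\ge1$ of the new blocks, and that all its members give rank at most $r$ to some candidate outside $W^+$. Then $r\ge5$. So $U^r(S)$ contains $w$, $y$, $z$ and at least $t$ of the new candidates. On the other hand, $|S|\le12+4t$, so $\ell\le3+t$. This proves the claim.

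In $P'$, every $x_j$ must be elected, because four voters rank it uniquely first. This leaves three seats, and the arguments in Part 2 show that $w$ cannot take one of them. ∎

## 5 Discussion, Limitations, and Future Work

We have shown that candidate monotonicity is compatible with IPSC, and hence with generalized PSC, on all weak orders. We have also shown that with three or more seats, this cannot be achieved by returning all proportional committees. Together, these results settle the non-resolute part of Peters's question for generalized PSC. Our work has three limitations.

First, FEA is far from resolute. By Lemma 4, every candidate who is the unique top choice of some voter belongs to one of its committees. We do not obtain a resolute rule or a monotone lottery. In particular, we do not settle whether a resolute rule can satisfy both PSC and candidate monotonicity.

Second, Theorem 5 is specific to the Hare quota. Lemma 4 needs the total remaining budget to be an integer, so that one voter's unspent money keeps a seat open. With the Droop quota, all seats can be filled while almost a full quota remains unspent. We do not know whether a monotone rule satisfies the Droop version of generalized PSC.

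Third, for rank-PJR and rank-PJR+ we only rule out the rule returning all proportional committees. FEA does not satisfy these notions. For example, with $k=1$ and the two ballots $a\succ d\succ x\succ b$ and $b\succ d\succ x\succ a$, it returns $\{x\}$ among other committees, and $\{x\}$ violates rank-PJR. Whether some other non-resolute rule combines rank-PJR with candidate monotonicity is not settled here.

## References

- H. Aziz, P. Lederer, D. Peters, J. Peters, and A. Ritossa. 2024. Committee monotonicity and proportional representation for ranked preferences. arXiv:2406.19689.
- H. Aziz and B. E. Lee. 2020. The expanding approvals rule: Improving proportional representation and monotonicity. *Social Choice and Welfare* 54, 1–45.
- H. Aziz and B. E. Lee. 2021. Proportionally representative participatory budgeting with ordinal preferences. In *Proceedings of AAAI*.
- H. Aziz and B. E. Lee. 2022. A characterization of proportionally representative committees. *Games and Economic Behavior* 133, 248–255.
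- M. Brill and J. Peters. 2023. Robust and verifiable proportionality axioms for multiwinner voting. In *Proceedings of ACM EC*. arXiv:2302.01989.
- G. Doron and R. Kronick. 1977. Single transferrable vote: An example of a perverse social choice function. *American Journal of Political Science* 21, 303–311.
- M. Dummett. 1984. *Voting Procedures*. Oxford University Press.
- E. Elkind, P. Faliszewski, P. Skowron, and A. Slinko. 2017. Properties of multiwinner voting rules. *Social Choice and Welfare* 48, 599–632.
- J. Peters. 2024. Candidate monotonicity and proportionality for lotteries and non-resolute rules. arXiv:2410.10095.
- D. R. Woodall. 1994. Properties of preferential election rules. *Voting Matters* 3, 8–15.
- D. R. Woodall. 1997. Monotonicity of single-seat preferential election rules. *Discrete Applied Mathematics* 77, 81–98.

## A Missing Proofs

*Proof of Proposition 7.* Let $W$ satisfy $X$ in $P$, let $w\in W$, and let $P'$ arise by raising $w$ on the ballot of voter $i$. If $W$ satisfies $X$ in $P'$, we are done. Otherwise, take a violation in $P'$ of smallest rank $r$, and let $S$ be its group.

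We first show that $i\in S$ and $w\in A_i'^r$. If $i\notin S$, the same violation would occur in $P$. Suppose that $w\notin A_i'^r$. Then $w\notin A_i^r$ by Lemma 2(1). No other candidate's rank decreases, and by Lemma 2(3) no candidate leaves $A_i^r$. Hence $A_i^r=A_i'^r$. By Observation 1, an $r$-element set that $i$ backs in $P'$ omits $w$, so by Lemma 2(2) she backs it in $P$. Again the same violation would occur in $P$, a contradiction.

Thus the violating group has $w$ as a representative, and it must be entitled to two. This is impossible for $k=1$. For $k=2$, it means that $S=N$, and that the other member $x$ of $W$ is not in $U'^r(N)$. Under each of the four notions, there is then a candidate $d\notin W$ to which every voter gives rank at most $r$ in $P'$. For IPSC and rank-PJR+, this is part of the definition of a violation. For the other two notions, the voters have at least two such candidates in common, and $x$ is not one of them.

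We claim that $\{w,d\}$ satisfies $X$ in $P'$. At ranks below $r$, the committee $W$ has no violation, and no voter ranks $x$ that high. So $w$ alone meets every requirement at these ranks. At ranks $r$ and above, every group is represented by $d$. The only 2-large group is $N$, which is also represented by $w$. Hence $w$ wins in $P'$. ∎
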